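# A short proof of the genericity theorem for the distance function to a submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnal, Cohen-Steiner and Divol proved that four regularity conditions on the critical points of the distance function hold for a $C^2$-open and $C^k$-dense set of embeddings of a compact manifold in $\mathbb R^D$. We give a short, self-contained proof. It uses the contraction principle, the implicit function theorem, Carathéodory's theorem, and Sard's theorem in equal dimensions. It also gives their $C^2$ stability theorem, and shows that almost every small polynomial perturbation of degree at most $2D+3$ of a $C^2$ embedding satisfies the four conditions.

## 1. The theorem

Let $M$ be a compact $C^k$ manifold without boundary, $2\le k\le\infty$, and let $f:M\to\mathbb R^D$ be a $C^2$ embedding. For $w\in\mathbb R^D$, let $d_f(w)$ be the distance from $w$ to $f(M)$. Let $\pi_f(w)\subset f(M)$ be the set of nearest points, and let $c_f(w)$ be the centre of the smallest ball containing $\pi_f(w)$. For $w\notin f(M)$, the generalized gradient of $d_f$ has norm
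$$\gamma_f(w)=\frac{|w-c_f(w)|}{d_f(w)}.$$
Writing $\gamma_f(w)$ always presupposes $w\notin f(M)$. The set of critical points of $d_f$ is $Z(f)=\{w:\gamma_f(w)=0\}$. The four conditions are as follows.

* **(P1)** For each $z\in Z(f)$, the set $\pi_f(z)$ is affinely independent, and $z$ lies in the relative interior of its convex hull.
* **(P2)** $Z(f)$ is finite.
* **(P3)** For each $z\in Z(f)$ and $x\in\pi_f(z)$, there is $\alpha>0$ such that $|x'-z|^2\ge|x-z|^2+\alpha|x'-x|^2$ for all $x'\in f(M)$ near $x$.
* **(P4)** There are $C>0$ and $\mu_0\in(0,1)$ such that $\operatorname{dist}(w,Z(f))\le C\mu$ whenever $\gamma_f(w)\le\mu<\mu_0$.

**Theorem** (Arnal, Cohen-Steiner and Divol [1, Theorem 1.1]). *The set of $C^k$ embeddings satisfying (P1)–(P4) is dense in $\operatorname{Emb}^k(M,\mathbb R^D)$ for the Whitney $C^k$ topology, and open for the Whitney $C^2$ topology.*

### Previous work

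The only earlier proof of the full theorem that I know is the one in [1].

Its density part uses two multijet transversality theorems and a result of Yomdin [7] on the generic affine independence of nearest points. It introduces five families of subsets of multijet spaces, and needs semialgebraic geometry, Whitney stratifications, and a smoothing argument for $k=2$.

Its openness part uses the theory of reach, a stability theorem for $\mu$-critical points, derivatives of local projections, and a reformulation of (P4) by volumes of simplices. To show further that each critical point survives a perturbation, [1] uses topological Morse theory and the stability of persistence diagrams.

Related results are known in special settings. Song, Yim and Monod [6] prove generic finiteness and nondegeneracy of critical points for surfaces in $\mathbb R^3$. Di Rocco et al. [3] prove finiteness for generic non-quadratic complete intersections. Guidolin et al. [4] prove nondegeneracy for generic algebraic hypersurfaces of degree at least four.

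### What is new

The contribution is the proof, which uses none of the results just listed. It rests on two observations about the ordinary $C^2$ function
$$L_f(w,q,\lambda)=\tfrac12\sum_j\lambda_j|f(q_j)-w|^2,\qquad q_j\in M,\quad \lambda_j>0,\quad \sum_j\lambda_j=1 .$$

1. Given (P1) and (P3), conditions (P2) and (P4) together say exactly that certain critical points of $L_f$ are nondegenerate. Openness then follows from the persistence of nondegenerate critical points. So does the $C^2$ stability theorem [1, Theorem 1.4].
2. For density, only the equation $\nabla L_f=0$ needs a transversality argument. All failures of (P1) and (P3) are removed together by one explicit deformation, which pushes the manifold away from a ball while fixing chosen contact points.

The resulting almost-everywhere statement, Proposition 7, is stronger than density and appears to be new.

Several ingredients are classical. The $\lambda_j$ are Lagrange multipliers, and Lemma 2 is the local reduction used in semi-infinite programming [5]. Weighted sums are used to define nondegeneracy in the Morse theory of piecewise smooth functions [2, 4]. Step 1 of Section 5 is the usual parametric transversality argument, a method also used in [4, 6].

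## 2. Preliminaries

Closeness and convergence of embeddings refer to the $C^2$ topology unless stated otherwise. Gradients and Hessians are computed in fixed local charts.

We first recall a standard fact:
$$c_f(w)\text{ is the point of }\operatorname{conv}\pi_f(w)\text{ nearest to }w. \tag{1}$$
To see this, write that nearest point as a convex combination $c=\sum\lambda_jx_j$ with $x_j\in\pi_f(w)$, and put $R^2=d_f(w)^2-|w-c|^2$. Every $x\in\pi_f(w)$ satisfies $\langle x-c,w-c\rangle\le0$, and hence $|x-c|\le R$. On the other hand, $\sum\lambda_j|x_j-c'|^2=R^2+|c-c'|^2$ for every $c'$, so any other centre needs a larger radius. This proves (1). In particular, $z\in Z(f)$ if and only if $z\notin f(M)$ and $z\in\operatorname{conv}\pi_f(z)$.

Put
$$\rho_{f,w}(y)=\tfrac12|f(y)-w|^2,\qquad y\in M.$$
Call the global minimizers of $\rho_{f,w}$ the *feet* of $w$ for $f$. Their images form $\pi_f(w)$. A foot $p$ is *nondegenerate* if the Hessian of $\rho_{f,w}$ at $p$ is positive definite. In a chart near $p$, the distances $|f(y)-f(p)|$ and $|y-p|$ are comparable. By Taylor's formula, (P3) therefore says that all feet of all points of $Z(f)$ are nondegenerate.

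**Lemma 1 (persistence).** *Let $a\in\mathbb R^N$ be a nondegenerate critical point of a $C^2$ function $F$, and let $U$ be a sufficiently small closed ball centred at $a$. There is a constant $K$ such that every $G$ close enough to $F$ in $C^2(U)$ has exactly one critical point $a_G$ in $U$, and*
$$|x-a_G|\le K|\nabla G(x)|\qquad(x\in U).$$
*In particular, $a_G\to a$ as $G\to F$.*

*Proof.* Put $H=\nabla^2F(a)$ and $T(x)=x-H^{-1}\nabla G(x)$. If $U$ is small and $G$ is close to $F$, then $\|dT\|\le\frac12$ on $U$, and $|T(a)-a|$ is less than half the radius of $U$. So $T$ is a contraction of $U$ into itself. Its unique fixed point $a_G$ satisfies
$$|x-a_G|\le2|x-T(x)|\le2\|H^{-1}\|\,|\nabla G(x)|.$$
Take $x=a$ for the last assertion. ∎

**Lemma 2 (nearby feet).** *Suppose that the feet of $z\in\mathbb R^D$ for $f$ are $p_1,\dots,p_s$, all nondegenerate. Then the $p_j$ have disjoint neighbourhoods $U_j$ such that, for $(g,w)$ near $(f,z)$:*

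* *$\rho_{g,w}$ has exactly one critical point $q_j$ in $U_j$, and its Hessian there is positive definite;*
* *every foot of $w$ for $g$ is one of the $q_j$.*

*Moreover, $q_j\to p_j$ as $(g,w)\to(f,z)$.*

*Proof.* We have $\rho_{g,w}\to\rho_{f,z}$ in $C^2$. Apply Lemma 1 at each $p_j$; positive definiteness persists by continuity. Outside the $U_j$, the function $\rho_{f,z}$ exceeds its minimum by a fixed positive amount, so nearby functions have no global minimizer there. ∎

**Lemma 3 (compactness).** *If $f_n\to f$ are embeddings and $\gamma_{f_n}(w_n)\to0$, then a subsequence of $(w_n)$ converges to a point of $Z(f)$.*

*Proof.* Write $d_n,c_n,\gamma_n$ for the values of $d_{f_n},c_{f_n},\gamma_{f_n}$ at $w_n$. By (1),
$$d_n\le|w_n-c_n|+\operatorname{diam}f_n(M)=\gamma_nd_n+\operatorname{diam}f_n(M).$$
Thus $d_n$ and $w_n$ are bounded, and $w_n-c_n\to0$. By Carathéodory's theorem, $c_n$ is a convex combination of $D+1$ points of $\pi_{f_n}(w_n)$. Pass to a subsequence along which these points and their weights converge and $w_n\to z$. Limits of nearest points are nearest points, so $z\in\operatorname{conv}\pi_f(z)$.

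Suppose that $z=f(p)$ for some $p\in M$. Then $p$ is the only foot of $z$, and the Hessian there is the positive definite matrix $df(p)^{\mathsf T}df(p)$. By Lemma 2, $w_n$ has a single foot for large $n$. This gives $\gamma_n=1$, a contradiction. Hence $z\in Z(f)$. ∎

## 3. The function $L_f$

For $s\ge2$, let $\Delta_s=\{\lambda\in\mathbb R^s:\lambda_j>0,\ \sum\lambda_j=1\}$, with coordinates $\lambda_2,\dots,\lambda_s$. On $X_s=\mathbb R^D\times M^s\times\Delta_s$ define
$$L_f(w,q,\lambda)=\sum_{j=1}^s\lambda_j\,\rho_{f,w}(q_j).$$
No derivative of $f$ occurs here. Thus $L_f$ is $C^2$, and $L_g\to L_f$ locally in $C^2$ as $g\to f$. The components of $\nabla L_f$ are
$$\partial_wL_f=w-\sum_j\lambda_jf(q_j),\qquad
\partial_{q_j}L_f=\lambda_j\nabla\rho_{f,w}(q_j),\qquad
\partial_{\lambda_j}L_f=\rho_{f,w}(q_j)-\rho_{f,w}(q_1). \tag{2}$$

At a critical point of $L_f$, put $x_j=f(q_j)$, $A_j=df(q_j)$ and $H_j=\nabla^2\rho_{f,w}(q_j)$. Differentiating (2) and using $\nabla\rho_{f,w}(q_j)=0$, we find that the Hessian of $L_f$ sends $(h,v,\ell)$ to the vector with components
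$$h-\sum_j\lambda_jA_jv_j-\sum_{j\ge2}\ell_j(x_j-x_1), \tag{3a}$$
$$\lambda_j\big(H_jv_j-A_j^{\mathsf T}h\big)\qquad(1\le j\le s), \tag{3b}$$
$$-\langle x_j-x_1,h\rangle\qquad(2\le j\le s). \tag{3c}$$

Call $z\in Z(f)$ *simple* if (P1) and (P3) hold at $z$. Then $z$ has finitely many feet $p_1,\dots,p_s$, all nondegenerate, and $z=\sum\lambda_jf(p_j)$ for a unique $\lambda\in\Delta_s$. By (2), $\xi=(z,p,\lambda)$ is a critical point of $L_f$. We call it the *lift* of $z$; the order of the feet is immaterial.

**Definition.** The embedding $f$ is *Morse* if every $z\in Z(f)$ is simple and its lift is a nondegenerate critical point of $L_f$.

The next lemma compares the generalized gradient of the distance with the ordinary gradient of $L$.

**Lemma 4.** *Let $z\in Z(f)$ be simple, with lift $\xi=(z,p,\lambda)$.*

*(a) Let $(g,\eta)$ be close enough to $(f,\xi)$, where $\eta=(w,q,\nu)$. Suppose that $\partial_qL_g(\eta)=0$ and $\partial_\lambda L_g(\eta)=0$. Then the feet of $w$ for $g$ are exactly $q_1,\dots,q_s$, they are nondegenerate, and*
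$$d_g(w)\gamma_g(w)\le|\nabla L_g(\eta)|.$$

*(b) If $(g,w,\gamma_g(w))$ is close enough to $(f,z,0)$, there is a point $\eta=(w,q,\nu)\in X_s$ with*
$$d_g(w)\gamma_g(w)=|\nabla L_g(\eta)|.$$
*Moreover, $\eta\to\xi$ as $(g,w,\gamma_g(w))\to(f,z,0)$.*

*Proof.* (a) By (2), the $q_j$ are the critical points given by Lemma 2, and $\rho_{g,w}$ has the same value at all of them. So they are exactly the feet, and they are nondegenerate. By (1) and (2),
$$|w-c_g(w)|\le\Big|w-\sum\nu_jg(q_j)\Big|=|\nabla L_g(\eta)|.$$

(b) Take the $q_j$ from Lemma 2. By (1), $c_g(w)$ is a convex combination $\sum\nu_jg(q_j)$ in which $\nu_j=0$ unless $q_j$ is a foot. In the limit, $g(q_j)\to f(p_j)$ and $c_g(w)\to z$. The barycentric coordinates of $z$ are unique, so $\nu\to\lambda$. Hence eventually every $\nu_j$ is positive, and every $q_j$ is a foot. Now (2) gives $\nabla L_g(\eta)=(w-c_g(w),0,0)$. ∎

## 4. Openness

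**Proposition 5.** *If $f$ satisfies (P1)–(P4), then $f$ is Morse.*

*Proof.* Let $z\in Z(f)$. It is simple; let $\xi$ be its lift. The $C^1$ map $\Phi=(\partial_qL_f,\partial_\lambda L_f)$ is a submersion at $\xi$. Indeed, by affine independence we can prescribe (3c) by choosing $h$. As each $H_j$ is invertible, we can then prescribe (3b) by choosing $v$.

Let $(h,v,\ell)$ lie in the kernel of the Hessian of $L_f$ at $\xi$. It then lies in $\ker d\Phi(\xi)$. By the implicit function theorem, there is a $C^1$ curve $\eta(t)=(w(t),q(t),\nu(t))$ in $\Phi^{-1}(0)$ with $\eta(0)=\xi$ and $\eta'(0)=(h,v,\ell)$.

Since the Hessian annihilates $\eta'(0)$, we have $\nabla L_f(\eta(t))=o(t)$. Lemma 4(a) and $d_f(z)>0$ give $\gamma_f(w(t))=o(t)$. By (P2) and (P4), for small $t$,
$$|w(t)-z|=\operatorname{dist}(w(t),Z(f))\le C\gamma_f(w(t))=o(t).$$
Thus $h=0$. Then (3b) gives $v=0$, and (3a) gives $\ell=0$. ∎

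**Proposition 6.** *If $f$ is Morse, then every $g$ in some $C^2$ neighbourhood of $f$ satisfies (P1)–(P4), with the same constants in (P4). There is a bijection $z\mapsto z_g$ from $Z(f)$ to $Z(g)$ that preserves the number of feet. As $g\to f$, the point $z_g$ and its feet converge to $z$ and its feet.*

*Proof.* Fix $z\in Z(f)$, with lift $\xi$. For $g$ near $f$, Lemma 1 gives a critical point $\xi_g$ of $L_g$ that tends to $\xi$ as $g\to f$, with $\xi_f=\xi$. Write $\xi_g=(z_g,q,\nu)$.

By Lemma 4(a), the feet of $z_g$ for $g$ are exactly the $q_j$, and they are nondegenerate. By continuity, the $g(q_j)$ are affinely independent and $z_g\notin g(M)$. By (2), $z_g=\sum\nu_jg(q_j)$. So $z_g$ is a simple point of $Z(g)$.

Now let $(g,w,\gamma_g(w))$ be close enough to $(f,z,0)$, and take $\eta$ from Lemma 4(b). The inequality in Lemma 1 gives
$$|w-z_g|\le|\eta-\xi_g|\le K|\nabla L_g(\eta)|=Kd_g(w)\gamma_g(w)\le C_z\,\gamma_g(w), \tag{4}$$
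where $C_z=2Kd_f(z)$.

Taking $g=f$ in (4) shows that $z$ is isolated in $Z(f)$. By Lemma 3, $Z(f)$ is compact, so it is finite.

There are therefore a neighbourhood $\mathcal U$ of $f$ on which all the $z_g$ are defined and distinct, and a number $\mu_0\in(0,1)$, with the following property: if $g\in\mathcal U$ and $\gamma_g(w)<\mu_0$, then (4) holds for some $z\in Z(f)$. Otherwise a sequence of counterexamples with $g_n\to f$ and $\gamma_{g_n}(w_n)\to0$ would contradict Lemma 3.

The case $\gamma_g(w)=0$ shows that $Z(g)=\{z_g:z\in Z(f)\}$. This proves (P1)–(P3) for $g$, and the assertions about the bijection. The general case is (P4), for any $C>0$ that bounds the finitely many $C_z$. ∎

## 5. Density

We use the elementary case of Sard's theorem: *a $C^1$ map between second-countable $C^1$ manifolds of the same dimension has a null set of critical values.* Such a map is locally Lipschitz in charts, so it also sends null sets to null sets.

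Let $\mathcal P$ be the finite-dimensional space of polynomial maps $\mathbb R^D\to\mathbb R^D$ of degree at most $2D+3$.

**Proposition 7.** *Let $f$ be any $C^2$ embedding. For almost every $P$ in a neighbourhood of the identity in $\mathcal P$, the map $P\circ f$ is a Morse embedding.*

*Proof.* Identify $M$ with $f(M)\subset\mathbb R^D$, and write $P$ also for $P|_M$. The functions $\rho_{P,w}$ and $L_P$, and formulas (2) and (3), make sense for all $P\in\mathcal P$.

There is an open neighbourhood $\mathcal O$ of the identity whose members embed $M$ and satisfy
$$\langle P(y)-z,\;y-z\rangle>0\qquad\text{for all }z\in Z(P),\ y\in M. \tag{5}$$
Indeed, embeddings form an open set. If (5) failed along a sequence $P_n\to\mathrm{id}$, then Lemma 3 and the compactness of $M$ would give $z\in Z(f)$ and $y\in M$ with $|y-z|^2\le0$, which is impossible.

Fix $s$ with $2\le s\le D+1$. Write points of $X_s$ as $\xi=(w,q,\lambda)$, and put
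$$\Sigma=\{(P,\xi)\in\mathcal P\times X_s:\ \nabla L_P(\xi)=0,\ \ P(q_1),\dots,P(q_s)\text{ affinely independent}\}.$$
At a point of $\Sigma$, the $q_j$ are distinct. Also, $w$ is in the relative interior of the simplex with vertices $x_j=P(q_j)$, so $w\ne x_j$. Let $\operatorname{pr}:\Sigma\to\mathcal P$ be the projection.

**Step 1: nondegeneracy of $L_P$.** We claim that the $C^1$ map $(P,\xi)\mapsto\nabla L_P(\xi)$ is a submersion at each point of $\Sigma$. For $b\in\mathbb R^D$ and an index $j$, vary $P$ in the direction
$$\dot P(y)=\langle b,y-q_j\rangle\Big(\prod_{i\ne j}|y-q_i|^2\Big)(x_j-w),$$
which has degree at most $2s-1$. This fixes all the values $P(q_i)$, and the derivatives at $q_i$ for $i\ne j$. So the only component of (2) that changes is $\partial_{q_j}L_P$. Its variation is the covector
$$\lambda_j|x_j-w|^2\Big(\prod_{i\ne j}|q_j-q_i|^2\Big)\langle b,\cdot\,\rangle\quad\text{on }T_{q_j}M,$$
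which is arbitrary as $b$ varies.

For the remaining components, vary $(w,\lambda)$. With $v=0$, formulas (3a) and (3c) define a linear endomorphism of the space of pairs $(h,\ell)$. If both vanish, then $h$ lies in the span of the $x_j-x_1$ and is orthogonal to it. So $h=0$, and then $\ell=0$. The endomorphism is thus bijective, which proves the claim.

Hence $\Sigma$ is a $C^1$ manifold of dimension $\dim\mathcal P$. The kernel of $d\operatorname{pr}$ at $(P,\xi)$ is $\{0\}\times\ker\nabla^2L_P(\xi)$. By Sard's theorem, for almost every $P$, every $\xi$ with $(P,\xi)\in\Sigma$ is a nondegenerate critical point of $L_P$.

**Step 2: no extra or degenerate feet.** Put
$$\varphi_q(y)=\prod_{j=1}^s|y-q_j|^2 .$$
For $a\ge0$, let $\Sigma_a$ be the closed subset of $\Sigma$ on which
$$\rho_{P,w}(y)\ge\rho_{P,w}(q_1)+a\,\varphi_q(y)\qquad\text{for all }y\in M.$$
Let $\Sigma_+=\bigcup_{n\ge1}\Sigma_{1/n}$. Recall that the values $\rho_{P,w}(q_j)$ are all equal on $\Sigma$. So on $\Sigma_0$ all the $q_j$ are feet of $w$. On $\Sigma_+$ they are the only feet, and they are nondegenerate. We show that the Borel set
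$$B=\{(P,\xi)\in\Sigma_0\setminus\Sigma_+:\ P\in\mathcal O\}$$
is null in $\Sigma$.

For $t\in\mathbb R$, define
$$T_t(P,\xi)=(P_t,\xi),\qquad P_t(y)=P(y)+t\,\varphi_q(y)\,(y-w).$$
The added term has degree at most $2s+1\le2D+3$. It vanishes, together with its first derivative, at every $q_j$. By (2), $T_t$ preserves $\Sigma$. Thus $(T_t)$ is a one-parameter group of $C^1$ diffeomorphisms of $\Sigma$.

Let $(P,\xi)\in B$. Then $w\in Z(P)$. By (5) and compactness, there is $\varepsilon>0$ such that $\langle P(y)-w,y-w\rangle\ge\varepsilon$ on $M$. For $t>0$, expanding the square gives
$$\rho_{P_t,w}(y)\ \ge\ \rho_{P,w}(y)+t\varepsilon\,\varphi_q(y)\ \ge\ \rho_{P_t,w}(q_1)+t\varepsilon\,\varphi_q(y).$$
So $T_t(B)\subset\Sigma_+$, and hence $T_t(B)\cap B=\emptyset$, for every $t>0$.

By the group law, the uncountably many Borel sets $T_t(B)$ are pairwise disjoint. The volume measure of a continuous Riemannian metric on $\Sigma$ is $\sigma$-finite, so one of these sets is null. Since $T_t$ is a diffeomorphism, $B$ is null. Therefore $\operatorname{pr}(B)$ is null in $\mathcal P$.

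**Step 3: conclusion.** Let $P\in\mathcal O$ avoid the null sets of Steps 1 and 2 for every $s=2,\dots,D+1$. Let $z\in Z(P)$, and choose a smallest subset of $\pi_P(z)$ whose convex hull contains $z$. By Carathéodory's theorem and minimality, this subset is affinely independent, and $z$ has positive barycentric coordinates in it. Its size $s$ is at most $D+1$, and is at least $2$ because $z\notin P(M)$.

These data give a point $(P,\xi)\in\Sigma_0$ with $\xi=(z,q,\lambda)$. By Step 2, it lies in $\Sigma_+$. So $z$ is simple and $\xi$ is its lift. By Step 1, $\xi$ is nondegenerate. Hence $P$ is Morse. ∎

**Proof of the Theorem.** By Propositions 5 and 6, the embeddings satisfying (P1)–(P4) are exactly the Morse embeddings, and they form a $C^2$-open set.

Let $f$ be a $C^k$ embedding. Proposition 7 gives $P_n\to\mathrm{id}$ in $\mathcal P$ such that every $P_n\circ f$ is a Morse embedding. These embeddings are $C^k$. Since $P_n\to\mathrm{id}$ with all derivatives on compact sets, $P_n\circ f\to f$ in the $C^k$ topology, including when $k=\infty$. ∎
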